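\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SN}{\mathbb S_N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bsh}{\beta_{\mathrm{sh}}}
\newcommand{\bs}{\beta_{\mathrm s}}
\newcommand{\Tsh}{T_{\mathrm{sh}}}
\newcommand{\Ts}{T_{\mathrm s}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
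\newcommand{\sy}{\mathsf y}

\title[Non-shattering beyond the dynamical temperature]{Non-Shattering Beyond the Dynamical Temperature in the Spherical Pure $p$-Spin Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G15, 60K35, 82B44, 82D30}
\keywords{spherical spin glass, shattering, Franz--Parisi potential, spherical codes, TAP free energy}

\begin{document}

\begin{abstract}
Ben Arous and Jagannath call the spherical pure $p$-spin landscape shattered when exponentially many disjoint, subdominant bands around critical points carry the free energy. They conjectured that this happens exactly for $\bsh\le\beta\le\bs$, between the dynamical and static transitions. For every $p\ge3$ and every overlap, we exclude shattering for $\beta<\beta_1$, where $\beta_1$ is strictly larger than $\bsh$, and for $\beta\ge\bs$. Thus the non-shattering half of the conjecture is true, while the shattering half fails on an interval of temperatures for every $p$. We also prove shattering for $\sqrt{16/15}\,\bsh\le\beta<\bs$, so the undecided window has relative width below $3.3\%$. The main step is a double-counting inequality which shows that disjoint caps with arbitrary centers have exponentially small total Gibbs mass when the Franz--Parisi potential is strictly decreasing.
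\end{abstract}

\maketitle

\section{Introduction}

Mean-field $p$-spin glasses have two distinguished temperatures. Replica symmetry breaks at the static temperature $\Ts$. At the higher dynamical temperature $\Tsh$, the equilibrium measure is predicted to split into exponentially many metastable states \cite{KT87,CS92,CHS93}. In the spherical pure model these states are described by bands around critical points. The critical points were counted in \cite{ABC13,Subag17}, and the description by bands was proved at very low temperature in \cite{SubagGibbs}. Ben Arous and Jagannath \cite{BJ24} turned this picture into a definition of \emph{shattering}, recalled in Definition~\ref{def:shattering}, and verified it on an unspecified interval of temperatures just above $\Ts$. According to their Conjecture~1, the landscape is shattered for $\Ts\le T\le\Tsh$, and is not shattered for $T>\Tsh$ or $T<\Ts$.

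The closest earlier work is that of Kim \cite{Kim26}. For $T\ge\Tsh$, Kim excludes the band overlaps $q$ with $q^2\le1/2$ or $q^2>(p-2)/(p-1)$, and some others through a bound on spherical codes. This covers every $q$ when $p=3$, and so refutes the conjecture at the point $T=\Tsh$ for that model. For $p\ge4$ it covers every $q$ when $T^{-2}\le\log2$, but leaves a range of overlaps open at and near $\Tsh$. Shattering into clusters that need not be bands is studied in \cite{AMS23,ElAlaoui24,AES25}.

We treat all $p$ and all overlaps, continue past $\Tsh$, and settle the low-temperature side as well. Fix $p\ge3$. On $\SN=S^{N-1}(\sqrt N)$, with overlap $R(x,y)=x\cdot y/N$, the Hamiltonian $H_N$ is centered Gaussian and
\[
 \E H_N(x)H_N(y)=NR(x,y)^p .
\]
The inverse temperatures $\bsh=1/\Tsh$ and $\bs=1/\Ts$ are given by
\[
 \bsh^2=\frac{(p-1)^{p-1}}{p(p-2)^{p-2}},
 \qquad
 \bs^2=\min_{0<s<1}\frac{-s-\log(1-s)}{s^p}.
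\]
We also define $\beta_2=\beta_2(p)$ by
\begin{equation}\label{eq:beta2}
 \beta_2^2=\frac43\Bigl(\frac{4p-8}{4p-7}\Bigr)^{p-2}\bsh^2 .
\end{equation}
Bernoulli's inequality gives $\beta_2\le\sqrt{16/15}\,\bsh<1.033\,\bsh$.

\begin{theorem}[Main theorem]\label{thm:main}
For every $p\ge3$ there is $\beta_1=\beta_1(p)$, with
\[
 \bsh<\beta_1\le\beta_2<\bs,
\]
such that the following statements hold at inverse temperature $\beta$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item If $0<\beta<\beta_1$, the landscape is not $(E,q,r)$-shattered for any $E\in\R$, $q\in(0,1)$, and $r\ge0$.
\item The same is true if $\beta\ge\bs$.
\item If $\beta_2\le\beta<\bs$, the landscape is $(E,q,r)$-shattered for some $(E,q,r)$.
\end{enumerate}
Parts \textup{(a)} and \textup{(b)} remain true if the centers of the bands may be arbitrary points of $\SN$.
\end{theorem}

\begin{corollary}\label{cor:conjecture}
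Let $p\ge3$. Both non-shattering assertions of \cite[Conjecture~1]{BJ24}, for $T>\Tsh$ and for $T<\Ts$, are true. Its shattering assertion is false at $T=\Ts$ and on the interval $1/\beta_1<T\le\Tsh$, and is true for $\Ts<T\le1/\beta_2$.
\end{corollary}

We do not decide what happens for $\beta_1\le\beta<\beta_2$.

Part (a) is out of reach of a first moment over all critical points, because for $\beta\le\bsh$ and $q^2<(p-2)/(p-1)$ that moment exceeds the partition function exponentially \cite{Kim26}. We work instead with the Franz--Parisi potential $V_\beta(t)$, the free energy of the configurations at overlap $t$ from a Gibbs sample. We show that for $\beta\le\bs$ shattering is impossible whenever
\begin{equation}\label{eq:criterion}
 V_\beta(t)>\sup_{(1+t^2)/2\le t'<1}V_\beta(t')
 \qquad\text{for all }t\in[0,1).
\end{equation}
The reason is geometric. Disjoint caps of overlap $q$ can be enlarged to overlap $\ell=\sqrt{2q^2-1}$ with no point covered more than $N+1$ times. Let $\tau$ be a boundary point of an enlarged cap. Two points of the original cap that have overlap $t$ with $\tau$ have, on average, overlap at least $(1+t^2)/2$ with each other. Under \eqref{eq:criterion}, counting pairs then shows that each enlarged cap is exponentially heavier than the typical part of the original one. We prove that $V_\beta$ is strictly decreasing for $\beta\le\bsh$. Since $(1+t^2)/2>t$, condition \eqref{eq:criterion} persists slightly beyond $\bsh$.

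Several ingredients come from earlier work. The enlargement of caps is the device of Blichfeldt and Rankin \cite{Blichfeldt29,Rankin55}. The potential, and the prediction that it is monotone above $\Tsh$, are due to Franz and Parisi \cite{FP95}. In \cite{AMS23,AES25} it is analyzed by planting (see also \cite{AC08}), and a failure of monotonicity is used to produce shattering; we argue in the opposite direction. Our lower bounds use Subag's uniform TAP estimate \cite{Subag24} and a splitting at the bottom of the Parisi measure, as in \cite{Subag24,HS23}. The iteration in the appendix is a variant of those in \cite{Bolthausen14,Sellke24}. The case $q^2\le1/2$ is Kim's, and the proof of (b) applies Kim's volume and H\"older argument inside a single pure state. Part (c) follows the construction of \cite{BJ24}. What is new there is an explicit estimate on the two-point complexity of \cite{Subag17}.

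Section~\ref{sec:model} collects definitions and quoted results. Section~\ref{sec:geometry} contains the deterministic inequality, and Section~\ref{sec:FP} the analysis of $V_\beta$. Parts (a), (b), and (c) are proved in Sections~\ref{sec:high}, \ref{sec:low}, and \ref{sec:shattered}. Section~\ref{sec:discussion} describes what remains open.

\section{Model, free energy, and shattering}\label{sec:model}

An event holds \emph{with overwhelming probability} (w.o.p.) if it has probability at least $1-e^{-cN}$ for some $c>0$ and all large $N$. For $m\in\R^N$ put $\|m\|=R(m,m)^{1/2}$. Let $\xi(s)=s^p$, and regard $X=-H_N$ as a homogeneous polynomial on $\R^N$ with covariance $N\xi(R(\cdot,\cdot))$. The usual net bound on the injective norm of a Gaussian tensor gives a constant $\Lambda=\Lambda_p$ such that w.o.p., for all $\|m\|,\|m'\|\le1$,
\begin{equation}\label{eq:lipschitz}
 \frac{|X(m)-X(m')|}N+\|\nabla X(m)-\nabla X(m')\|\le\Lambda\|m-m'\|.
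\end{equation}
Here $\nabla$ is the Euclidean gradient.

With $\mu_N$ the uniform probability measure on $\SN$, set
\[
 Z(W)=\int_We^{\beta X}\dd\mu_N,\qquad
 F_{N,\beta}(W)=\frac1N\log Z(W),\qquad
 G(W)=\frac{Z(W)}{Z(\SN)}.
\]
Bands and caps in $\SN$ are denoted by
\[
 B(x,q,\eta)=\{\sigma:|R(x,\sigma)-q|\le\eta\},
 \qquad
 C(x,q)=\{\sigma:R(x,\sigma)\ge q\}.
\]
Under $\mu_N$ the overlap with a fixed point has density $e^{o(N)}(1-t^2)^{(N-3)/2}$. Hence $\mu_N(C(x,q))=(1-q^2)^{N/2}e^{o(N)}$ for fixed $q\in[0,1)$.

\begin{definition}[{\cite[Definition~2.3]{BJ24}}]\label{def:shattering}
Let $E\in\R$, $q\in(0,1)$, and $r\ge0$. The landscape is \emph{$(E,q,r)$-shattered} if one can find $c,c'>0$, positive sequences $\eps_N,\eta_N\to0$, and random sets $A_N$ of critical points $x$ of $H_N$ on $\SN$ with $|H_N(x)/N+E|\le\eps_N$, such that (1)--(3) hold with probability tending to one and (4) holds:
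\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
\item $|A_N|\ge e^{cN}$;
\item distinct $x,y\in A_N$ have $B(x,q,\eta_N)\cap B(y,q,\eta_N)=\varnothing$ and $R(x,y)<r$;
\item $G(B(x,q,\eta_N))<e^{-c'N}$ for all $x\in A_N$;
\item $N^{-1}\log G(U_N)\to0$ in probability, where $U_N=\bigcup_{x\in A_N}B(x,q,\eta_N)$.
\end{enumerate}
\end{definition}

We need the Crisanti--Sommers functional on an interval $[a,1]$, where $0\le a<1$. Let $\zeta$ be a polynomial such that $\tilde\zeta(v)=\zeta(a+(1-a)v)-\zeta(a)$ has nonnegative coefficients. Let $\alpha$ be the distribution function of a probability measure with compact support in $[a,1)$; we identify $\alpha$ with this measure. Put $\hat\alpha(s)=\int_s^1\alpha(v)\dd v$ and
\begin{gather*}
 \cP_a(\zeta,\alpha)=\frac12\int_a^1\Bigl(\zeta'(s)\alpha(s)+\frac1{\hat\alpha(s)}-\frac1{1-s}\Bigr)\dd s+\frac12\log(1-a),\\
 \cP_a(\zeta)=\inf_\alpha\cP_a(\zeta,\alpha).
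\end{gather*}
The substitution $s=a+(1-a)v$ gives $\cP_a(\zeta)=\cP_0(\tilde\zeta)+\frac12\log(1-a)$, and reduces part (ii) below to the case $a=0$.

\begin{theorem}[{\cite{Talagrand06,Chen13}; see also \cite[Section~1]{HS23}}]\label{thm:CS}
\textup{(i)} If $Y$ is a centered Gaussian field on $\SN$ with covariance $N\tilde\zeta(R)$, then $N^{-1}\E\log\int e^Y\dd\mu_N\to\cP_0(\tilde\zeta)$.

\textup{(ii)} The infimum $\cP_a(\zeta)$ is attained at a unique $\alpha$. It is characterized by being supported on the maximizers of $s\mapsto\int_a^sf$ over $[a,1)$, where
\begin{equation}\label{eq:f}
 f(s)=\zeta'(s)-\int_a^s\frac{\dd v}{\hat\alpha(v)^2}.
\end{equation}
\end{theorem}

By Gaussian concentration, the free energy in (i) converges in $L^1$ and is w.o.p.\ within any fixed $\eps$ of its limit. Write $F(\beta)=\cP_0(\beta^2\xi)$. For $a=0$, $\zeta=\beta^2\xi$, and $\alpha\equiv1$, the primitive of \eqref{eq:f} is $g_\beta(s)=\beta^2s^p+s+\log(1-s)$. Thus $F(\beta)=\beta^2/2$ if and only if $\beta\le\bs$. Note that
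\[
 g_\beta'(s)=\frac s{1-s}\bigl(\beta^2\psi(s)-1\bigr),
 \qquad \psi(s)=ps^{p-2}(1-s).
\]
The function $\psi$ increases strictly up to $s_*=(p-2)/(p-1)$, where it equals $\bsh^{-2}$, and decreases strictly on $[s_*,1]$. In particular $\bsh<\bs$.

The Franz--Parisi potential and the TAP correction are
\[
 V_\beta(t)=\beta^2t^p+\cP_{t^2}(\beta^2\xi),
 \qquad
 Q_\beta(a)=\cP_a(\beta^2\xi_a),
\]
where $\xi_a(s)=\xi(s)-\xi'(a)s$.

\begin{lemma}[Free energy of slabs]\label{lem:slab}
Fix $a\in(0,1)$ and $\beta,\delta,\eps>0$. W.o.p., for all $m$ with $\|m\|^2=a$ and all $v,v'\in\SN$, the set
\[
 S=\{\tau\in\SN:|R(\tau-m,v)|\le\delta,\ |R(\tau-m,v')|\le\delta\}
\]
satisfies $F_{N,\beta}(S)\ge\beta X(m)/N+Q_\beta(a)-\eps$.
\end{lemma}

\begin{proof}
We use Subag's uniform concentration theorem and his formula for the TAP correction \cite[Propositions~1 and~4]{Subag24}. They provide $n=n_N\to\infty$ and $\rho_N\to0$ with the following property. Let $\mathcal B(m)\subset\SN^n$ consist of the tuples with $|R(\tau_i-m,m)|\le\rho_N$ for all $i$ and $|R(\tau_i,\tau_j)-a|\le\rho_N$ for $i\ne j$. Then w.o.p., for all $m$ with $\|m\|^2=a$,
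\[
 \frac1{Nn}\log Z^{\otimes n}(\mathcal B(m))\ge\frac{\beta X(m)}N+Q_\beta(a)-\frac\eps2 .
\]
For a tuple in $\mathcal B(m)$, the Gram matrix of the vectors $\tau_i-m$ has operator norm at most $4+3n\rho_N$. So $\sum_iR(\tau_i-m,v)^2\le4+3n\rho_N$, and likewise for $v'$. At most $k=\lceil2(4+3n\rho_N)/\delta^2\rceil=o(n)$ of the $\tau_i$ can therefore lie outside $S$. On the event \eqref{eq:lipschitz} we get
\[
 Z^{\otimes n}(\mathcal B(m))\le2^nZ(S)^{n-k}e^{\beta\Lambda Nk}.
\]
Since $|X(m)|\le\Lambda N$, the two displays give the claim.
\end{proof}

Let $\Pp_\sigma$ be the law of the planted field $X+\beta NR(\sigma,\cdot)^p$.

\begin{lemma}[Planting]\label{lem:planting}
Let $\beta\le\bs$ and $c>0$. Let $W=W(X)\subset\SN$ be jointly measurable, with $\Pp_\sigma(\sigma\in W)\le e^{-cN}$ for all $\sigma$ and all large $N$. Then $G(W)\le e^{-cN/3}$ w.o.p.
\end{lemma}

\begin{proof}
Gaussian tilting gives $\E Z(W)=e^{N\beta^2/2}\int\Pp_\sigma(\sigma\in W)\,\mu_N(\mathrm d\sigma)$. Apply Markov's inequality, and use that $Z(\SN)\ge e^{N(\beta^2/2-c/3)}$ w.o.p.
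\end{proof}

\section{A deterministic obstruction for disjoint caps}\label{sec:geometry}

For $q\in(0,1)$, call $A\subset\SN$ a \emph{$q$-code} if $R(x,y)<2q^2-1$ for distinct $x,y\in A$. Equivalently, the caps $C(x,q)$, $x\in A$, are disjoint. If $N\ge3$ and $R(x,y)\ge2q^2-1$, some point has overlap exactly $q$ with both $x$ and $y$ \cite[Lemma~3.1]{Kim26}. Hence the centers of disjoint bands $B(x,q,\eta)$, with $0<\eta<q$, form a $(q-\eta)$-code, and in particular a $q$-code.

\begin{lemma}[Rankin's bounds \cite{Rankin55}]\label{lem:rankin}
Let $A$ be a $q$-code. If $q\le2^{-1/2}$, then $|A|\le N+1$. If $q\ge2^{-1/2}$ and $\ell=\sqrt{2q^2-1}$, then no point lies in more than $N+1$ of the caps $C(x,\ell)$, $x\in A$, and
\[
 |A|\le(2-2q^2)^{-N/2}e^{o(N)}.
\]
\end{lemma}

\begin{proof}
The first claim is the classical fact that at most $N+1$ vectors in $\R^N$ have pairwise negative inner products. If $\tau\in C(x,\ell)\cap C(y,\ell)$, the projections of $x$ and $y$ onto $\tau^\perp$ have overlap $R(x,y)-R(x,\tau)R(y,\tau)<0$. This gives the second claim, and integration over $\tau$ gives the third.
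\end{proof}

As observed in \cite{Kim26}, the first bound excludes shattering with $q\le2^{-1/2}$ at every temperature. For the rest of this section fix $q\in(2^{-1/2},1)$, and put
\[
 \ell=\sqrt{2q^2-1}\in(0,q),\qquad \varphi(t)=\frac{1+t^2}2 .
\]
If a probability measure $\nu$ on $\SN$ has barycenter $b$, then $\|b\|^2$ is the mean overlap of two independent samples. Therefore
\begin{equation}\label{eq:barycenter}
 \nu^{\otimes2}(R\ge u)\ge\|b\|^2-u\qquad(u\ge0).
\end{equation}

\begin{lemma}[A cap seen from latitude $\ell$]\label{lem:cone}
For every $\eps\in(0,1/2)$ there is $\delta_0=\delta_0(q,\eps)>0$ such that the following holds for $0<\delta\le\delta_0$. If $t\in[0,1]$, $\tau\in B(x,\ell+\delta,\delta)$, and $\nu$ is a probability measure on $C(x,q-\delta)\cap B(\tau,t,\delta)$, then
\[
 \nu^{\otimes2}\bigl(R\ge\varphi(t)-\eps\bigr)\ge\eps/2 .
\]
\end{lemma}

\begin{proof}
Let $b$ be the barycenter of $\nu$, and put $t'=R(b,\tau)$ and $\ell'=R(x,\tau)$. Then $|t'-t|\le\delta$ and $|\ell'-\ell|\le2\delta$. For small $\delta$ we also have $R(b,x)\ge q-\delta>t'\ell'$. Projecting $b$ onto the span of $\tau$ and $x$ gives
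\[
 \|b\|^2\ge t'^2+\frac{(q-\delta-t'\ell')^2}{1-\ell'^2}
 \ge t^2+\frac{(q-t\ell)^2}{1-\ell^2}-\frac\eps2
\]
for small $\delta$, uniformly in $t$. Since $q^2-\ell^2=(1-\ell^2)/2$,
\[
 (q-t\ell)^2=(qt-\ell)^2+\tfrac12(1-\ell^2)(1-t^2).
\]
Hence $\|b\|^2\ge\varphi(t)-\eps/2$, and \eqref{eq:barycenter} applies.
\end{proof}

\begin{proposition}[Double counting]\label{prop:counting}
Let $\eps,\delta$ be as in Lemma~\ref{lem:cone}. Let $Z$ be a finite Borel measure on $\SN$, let $\cT\subset[0,1]$ be finite, and let $K$ and $M_t$, $t\in\cT$, be positive. Suppose that every point $\sigma$ of a Borel set $\mathcal G$ has these two properties:
\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=3em]
\item $Z(C(\sigma,\varphi(t)-\eps))\le M_t$ for all $t\in\cT$;
\item for each $x\in C(\sigma,q-\delta)$ there is $t\in\cT$ with
\[
 Z\bigl(B(\sigma,t,\delta)\cap B(x,\ell+\delta,\delta)\bigr)\ge KM_t .
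\]
\end{enumerate}
Then every $q$-code $A$ satisfies
\[
 Z\Bigl(\mathcal G\cap\bigcup_{x\in A}C(x,q-\delta)\Bigr)\le\frac{2(N+1)|\cT|}{\eps K}\,Z(\SN).
\]
\end{proposition}

\begin{proof}
Put $D_x=B(x,\ell+\delta,\delta)\subset C(x,\ell)$. Let $W_{x,t}$ be the set of $\sigma\in\mathcal G\cap C(x,q-\delta)$ for which the inequality in (G2) holds with the pair $(x,t)$. The sets $W_{x,t}$, with $x\in A$ and $t\in\cT$, cover the set to be estimated.

Let $\tau\in D_x$ and $W=W_{x,t}\cap B(\tau,t,\delta)$. If $Z(W)>0$, apply Lemma~\ref{lem:cone} to the normalized restriction of $Z$ to $W$. It yields $\sigma\in W$ with $Z(C(\sigma,\varphi(t)-\eps))\ge\frac\eps2Z(W)$. By (G1), $Z(W)\le2M_t/\eps$. Fubini's theorem now gives
\begin{align*}
 KM_t\,Z(W_{x,t})
 &\le\int_{W_{x,t}}Z\bigl(B(\sigma,t,\delta)\cap D_x\bigr)\,Z(\mathrm d\sigma)\\
 &=\int_{D_x}Z\bigl(W_{x,t}\cap B(\tau,t,\delta)\bigr)\,Z(\mathrm d\tau)
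 \le\frac{2M_t}\eps\,Z(D_x).
\end{align*}
Cancel $M_t$ and sum over $x$ and $t$. By Lemma~\ref{lem:rankin}, $\sum_xZ(D_x)\le(N+1)Z(\SN)$.
\end{proof}

\section{Monotonicity of the Franz--Parisi potential}\label{sec:FP}

We first identify $V_\beta$ as a free energy in the planted model; compare \cite{AMS23}.

\begin{lemma}\label{lem:FPlimit}
The function $V_\beta$ is continuous on $[0,1)$ and tends to $-\infty$ at $1$. For fixed $0\le b<b'\le1$ and $\eps>0$, w.o.p.\ under $\Pp_\sigma$,
\[
 \Bigl|F_{N,\beta}\bigl(\{\tau:b\le R(\sigma,\tau)\le b'\}\bigr)-\sup_{b\le t<b'}V_\beta(t)\Bigr|\le\eps .
\]
\end{lemma}

\begin{proof}
For the centered field $X$, let $e^{N\Phi_N(t)}$ be the average of $e^{\beta X}$ over the latitude $\{R(\sigma,\cdot)=t\}$. Identify this latitude with $\mathbb S_{N-1}$. There the field $X(\cdot)-X(t\sigma)$ has covariance $N[\xi(t^2+(1-t^2)R)-\xi(t^2)]$, while $X(t\sigma)$ has variance at most $N$. By Theorem~\ref{thm:CS}, for each fixed $t$ the variable $\Phi_N(t)$ is w.o.p.\ arbitrarily close to
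\[
 \Phi(t)=\cP_{t^2}(\beta^2\xi)-\tfrac12\log(1-t^2),\qquad \Phi(1)=0 .
\]
On the event \eqref{eq:lipschitz}, $\Phi_N$ is $\beta\Lambda$-Lipschitz in $\arccos t$. So $\Phi$ is continuous on $[0,1]$, and a finite net makes the approximation uniform in $t$. Planting adds $\beta^2t^p$. Integration against the density of the overlap completes the proof.
\end{proof}

For $t\in(0,1)$, let $\alpha_t$ be the minimizer in $\cP_{t^2}(\beta^2\xi)$. Let $a=a(t)$ be the smallest point of its support, and put
\[
 \chi=\chi(t)=\hat\alpha_t(a)=\hat\alpha_t(t^2),\qquad y=y(t)=t^2/a .
\]
Only these quantities are needed, so we never have to decide whether $\alpha_t$ breaks replica symmetry.

\begin{lemma}[The bottom of the support]\label{lem:bottom}
For every $\beta>0$ the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $s_*\le y<1$ and $\bigl(\beta^2\xi'(t)\chi/t\bigr)^2=\beta^2\psi(y)$.
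\item $V_\beta(t)=\beta^2t^p+\beta a^{p/2}\sqrt{p(1-y)}+Q_\beta(a)$.
\item The functions $a$ and $y$ are continuous on $(0,1)$.
\item The equality $y(t)=s_*$ holds for at most two values of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f$ be the function \eqref{eq:f} for this problem. It is $C^1$, and $f(t^2)>0$. So $a$ is an interior maximizer of the primitive of $f$, whence $y<1$, $f(a)=0$, and $f'(a)\le0$. Since $\hat\alpha_t=\chi$ on $[t^2,a]$, the last two relations read
\begin{equation}\label{eq:bottom}
 \beta^2\chi^2\xi'(a)=a-t^2,\qquad
 (p-1)(1-y)=\beta^2\chi^2\xi''(a)\le1 .
\end{equation}
The second gives $y\ge s_*$. The first gives
\[
 \Bigl(\frac{\beta^2\xi'(t)\chi}t\Bigr)^2=\beta^2p\,\frac{t^{2p-4}(a-t^2)}{a^{p-1}}=\beta^2\psi(y).
\]

(ii) Because $f(a)=0$, the function \eqref{eq:f} attached to $\cP_a(\beta^2\xi_a,\alpha_t)$ is the restriction of $f$ to $[a,1)$. Hence $\alpha_t$ is also the minimizer in $Q_\beta(a)$. Subtracting the two functionals and using \eqref{eq:bottom},
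\[
 \cP_{t^2}(\beta^2\xi)-Q_\beta(a)=\frac12\Bigl(\beta^2\xi'(a)\chi+\frac{a-t^2}\chi\Bigr)=\beta\sqrt{\xi'(a)(a-t^2)} .
\]

(iii) After rescaling to $[0,1]$, $\alpha_t$ minimizes $\cP_0(\zeta_t,\cdot)$ for a polynomial $\zeta_t$ whose coefficients are continuous in $t$. Extend this functional, with values in $[0,\infty]$, to the compact space of all probability measures on $[0,1]$. The infimum does not change, since setting $\alpha=1$ on $[b,1]$ raises the functional by at most $O(1-b)$. The extension is strictly convex where it is finite, and is jointly lower semicontinuous in $(t,\alpha)$ by Fatou's lemma. For fixed $\alpha$ it is continuous in $t$. Its minimizer is therefore unique and weakly continuous in $t$, so $\chi$ is continuous. Since $\psi$ is injective on $[s_*,1]$, part (i) shows that $y$ is continuous, and so is $a=t^2/y$.

(iv) The derivative $f'$ has the sign of
\begin{equation}\label{eq:Delta}
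 \Delta(s)=\hat\alpha_t(s)-\bigl(\beta^2\xi''(s)\bigr)^{-1/2},
\end{equation}
which is strictly concave. Suppose that $y=s_*$. Then $\Delta(a)=0$ by \eqref{eq:bottom}. If $\Delta(s_0)\ge0$ for some $s_0\in(a,1)$, then $\Delta$ and $f$ are positive on $(a,s_0)$, which contradicts the maximality of $a$. Thus $f<0$ on $(a,1)$, and $\alpha_t$ is the point mass at $a$. It follows that $\chi=1-a$ and $\beta^2\xi''(a)(1-a)^2=1$. This equation has at most two roots in $(0,1)$, and $t^2=s_*a$.
\end{proof}

\begin{proposition}\label{prop:monotone}
If $0<\beta\le\bsh$, then $V_\beta$ is strictly decreasing on $[0,1)$. Moreover, there is $\beta_1\in(\bsh,\bs]$ such that \eqref{eq:criterion} holds for all $0<\beta<\beta_1$.
\end{proposition}

\begin{proof}
For $t<t'<\sqrt{a(t)}$, use $\alpha_t$ as a trial function at $t'$. This gives
\[
 \cP_{t'^2}(\beta^2\xi)\le\cP_{t^2}(\beta^2\xi)-\frac{t'^2-t^2}{2\chi(t)} .
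\]
By Lemma~\ref{lem:bottom}(i), the upper right Dini derivative satisfies
\begin{equation}\label{eq:dini}
 D^+V_\beta(t)\le\beta^2\xi'(t)-\frac t\chi=\frac t\chi\Bigl(\beta\sqrt{\psi(y)}-1\Bigr).
\end{equation}
For $\beta\le\bsh$ this is nonpositive. By Lemma~\ref{lem:bottom}(iv) it is negative outside at most two points. Since $V_\beta$ is continuous, it is strictly decreasing, and \eqref{eq:criterion} follows.

Now let $\bsh<\beta\le\bs$. Choose $t_*\in(0,1)$ with $\bs^2p(1-t_*^2)<1$. As $y\ge t^2$, the bound \eqref{eq:dini} is negative on $[t_*,1)$. So \eqref{eq:criterion} holds for $t\ge t_*$. On $[0,t_*]$ the continuous function $V_{\bsh}(t)-V_{\bsh}(\varphi(t))$ has a minimum $\gamma_*>0$. The definition of $V_\beta$ gives $|V_\beta-V_{\bsh}|\le\frac32(\beta^2-\bsh^2)$ on $[0,1)$. We may therefore take $\beta_1^2=\min\{\bsh^2+\gamma_*/3,\ \bs^2\}$.
\end{proof}

\section{Non-shattering through the dynamical temperature}\label{sec:high}

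The difficulty in (G2) is that $x$ may depend on the disorder. We handle all $x$ at once by following a path from the vicinity of the origin to the vicinity of $\sigma$. The slabs around its points have free energy at least $V_\beta(t)$, up to a small error. Whatever $x$ is, its overlap with the path must cross the level $\ell$. The next lemma, proved in Appendix~\ref{app:path}, supplies the path.

\begin{lemma}\label{lem:path}
Fix $\bar y\in(s_*,1)$ and $\eps>0$. There is $\Lambda'<\infty$ with the following property. For every fixed finite set $\mathcal Y\subset[s_*,\bar y]$ and every deterministic $\sigma\in\SN$, w.o.p.\ there are points $n(y)\in\SN$ such that, for all $y,y'\in\mathcal Y$,
\begin{gather*}
 \sqrt y\le R(n(y),\sigma)\le\sqrt y+\eps,\qquad
 \frac{X(n(y))}N\ge\sqrt{p(1-y)}-\eps,\\
 \|n(y)-n(y')\|\le\Lambda'|y-y'| .
\end{gather*}
\end{lemma}

\begin{theorem}[Gibbs mass of a packing]\label{thm:packing}
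Suppose that $0<\beta\le\bs$ satisfies \eqref{eq:criterion}, and let $q\in(2^{-1/2},1)$. There are $\delta,c>0$ such that w.o.p.\ every $q$-code $A\subset\SN$ satisfies
\[
 G\Bigl(\bigcup_{x\in A}C(x,q-\delta)\Bigr)\le e^{-cN}.
\]
\end{theorem}

\begin{proof}
Put $t_0=\ell/2$ and $t_1=1-(q-\ell)^2/8$. By \eqref{eq:criterion}, Lemma~\ref{lem:FPlimit}, and compactness, there are $\eps\in(0,1/2)$ and $\gamma>0$ with
\begin{equation}\label{eq:gap}
 \sup_{\varphi(t)-\eps\le t'<1}V_\beta(t')\le V_\beta(t)-3\gamma\qquad(t_0\le t\le t_1).
\end{equation}
Choose $0<\delta\le\delta_0(q,\eps)$ with $4\delta\le q-\ell$ and $\beta^2p\delta\le\gamma/3$. Take $\Lambda'$ from Lemma~\ref{lem:path}, with some $\bar y\in(\max_{[t_0,t_1]}y,1)$ and with accuracy $\min\{\delta/2,\gamma/(3\beta)\}$. By Lemma~\ref{lem:bottom}(iii) there is a finite set $\cT\subset[t_0,t_1]$, containing both endpoints, whose consecutive points $t,t'$ satisfy
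\[
 \bigl|\sqrt{a(t)}-\sqrt{a(t')}\bigr|+\Lambda'|y(t)-y(t')|\le\delta/2 .
\]
Set $M_t=e^{N(V_\beta(t)-2\gamma)}$ and $K=e^{\gamma N}$. Let $\mathcal G$ be the set of all $\sigma$ satisfying (G1) and (G2). It is jointly measurable, because the masses involved are continuous in $(X,\sigma,x)$ and $x$ ranges over a compact set.

We claim that $\sigma\in\mathcal G$ w.o.p.\ under $\Pp_\sigma$. By rotation invariance, the probability does not depend on $\sigma$. Property (G1) follows from \eqref{eq:gap} and Lemma~\ref{lem:FPlimit}.

For (G2), write the planted field as $X'+\beta NR(\sigma,\cdot)^p$ with $X'$ centered. W.o.p., $X'$ satisfies the conclusion of Lemma~\ref{lem:path} for $\mathcal Y=y(\cT)$. It also satisfies that of Lemma~\ref{lem:slab} for each $a\in a(\cT)$, with width $\delta/2$ and accuracy $\gamma/3$. Put $m(t)=\sqrt{a(t)}\,n(y(t))$ for $t\in\cT$. Consecutive points $m(t)$ are within distance $\delta/2$, and
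\[
 t\le R(m(t),\sigma)\le t+\delta/2 .
\]
Let $x\in C(\sigma,q-\delta)$. Since $y\ge s_*\ge1/2$, we have $R(x,m(t_0))\le\sqrt2\,t_0<\ell$. Since $\|m(t_1)-\sigma\|^2\le2(1-t_1)$, we have
\[
 R(x,m(t_1))\ge q-\delta-\frac{q-\ell}2\ge\ell+\delta .
\]
Hence some $t\in\cT$ satisfies $|R(x,m(t))-\ell-\delta|\le\delta/2$. The slab of width $\delta/2$ around $m(t)$, with $v=x$ and $v'=\sigma$, is contained in $B(\sigma,t,\delta)\cap B(x,\ell+\delta,\delta)$. For the planted field, its free energy is at least
\[
 \beta^2(t^p-p\delta)+\beta a(t)^{p/2}\sqrt{p(1-y(t))}+Q_\beta(a(t))-\frac{2\gamma}3 .
\]
By Lemma~\ref{lem:bottom}(ii) this is at least $V_\beta(t)-\gamma$. This proves (G2) and the claim.

By Lemma~\ref{lem:planting}, $G(\mathcal G^c)$ is w.o.p.\ exponentially small. Proposition~\ref{prop:counting} bounds the remaining mass by $2(N+1)|\cT|\eps^{-1}e^{-\gamma N}$, for all $q$-codes simultaneously.
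\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Take $\beta_1$ from Proposition~\ref{prop:monotone}. By Lemma~\ref{lem:rankin} we may assume $q>2^{-1/2}$. Under condition (2) of Definition~\ref{def:shattering}, $A_N$ is a $q$-code. For large $N$, the set $U_N$ lies in the union of the caps $C(x,q-\delta)$, $x\in A_N$. Theorem~\ref{thm:packing} then contradicts condition (4).
\end{proof}

\section{Non-shattering at and below the static temperature}\label{sec:low}

Let $\beta\ge\bs$. Write $\alpha$ for the minimizer in $F(\beta)$, and $f$ for the corresponding function \eqref{eq:f}. The entropy is
\[
 \mathcal S=F(\beta)-\beta^2\int_0^1\xi'(s)\alpha(s)\dd s .
\]
The one-step form of $\alpha$ is well known \cite{CS92,Talagrand06}. We also need to know that a pure state fills more than a fraction $2^{-N/2}$ of its cap, on the exponential scale.

\begin{lemma}\label{lem:1RSB}
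There are $\theta\in(0,1)$ and $\omega\in(0,1]$ such that $\alpha$ has mass $\omega$ at $0$ and mass $1-\omega$ at $\theta$, and $\int_0^sf$ is maximal exactly for $s\in\{0,\theta\}$. One has $\omega=1$ if and only if $\beta=\bs$. Furthermore,
\begin{equation}\label{eq:entropy}
 (p-1)(1-\theta)<\frac34,\qquad \mathcal S>\frac12\log\frac{1-\theta}2 .
\end{equation}
\end{lemma}

\begin{proof}
As in \eqref{eq:Delta}, $f'$ has the sign of a strictly concave function that is negative near $0$ and $1$. Since $f(0)=0$, the primitive of $f$ has at most one local maximum $\theta$ in $(0,1)$. The measure $\alpha$ is not the point mass at $\theta$: otherwise $f$ would be strictly convex on $[0,\theta]$ and zero at both ends, giving $\int_0^\theta f<0$. If $\beta>\bs$, then $\alpha$ is not the point mass at $0$ either. If $\beta=\bs$, then $\alpha\equiv1$ and $g_\beta$ has a zero in $(0,1)$. This proves the structural assertions.

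Put $z=\omega\theta/(1-\theta)$. The equations $f(\theta)=0$ and $\int_0^\theta f=0$ become
\begin{gather*}
 \beta^2\xi'(\theta)=\frac\theta{(1-\theta)^2(1+z)},\\
 \frac{\log(1+z)}\omega=\int_0^\theta\frac{\dd s}{\hat\alpha(s)}=\omega\beta^2\theta^p+(1-\theta)\beta^2\xi'(\theta).
\end{gather*}
Eliminating $\beta$ gives
\[
 \frac1p=\frac{(1+z)\log(1+z)-z}{z^2}=\int_0^1\frac{1-v}{1+zv}\dd v .
\]
By Jensen's inequality the integral exceeds $1/(2+2z/3)$, so $z>\frac32(p-2)$. For $p\ge4$ this implies $z>(4p-7)/3$. The same bound holds for $p=3$, because the integral decreases in $z$ and equals $0.341\ldots>1/3$ at $z=5/3$. Thus $(p-1)/(1+z)<3/4$ and $z>p-2$. Since $\omega\le1$, we have $(1-\theta)/\theta\le1/z$ and $1-\theta\le1/(1+z)$. The first inequality in \eqref{eq:entropy} follows.

The same two equations give $2\mathcal S=\log(1-\theta)-D$, where
\begin{align*}
 D&=\beta^2\bigl(1-\theta^p-p\theta^{p-1}(1-\theta)\bigr)
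 =\frac1{p(1+z)}\sum_{k=2}^p\binom pk\Bigl(\frac{1-\theta}\theta\Bigr)^{k-2}\\
 &\le\frac{p-1}{1+z}\sum_{k\ge2}\frac1{k!}<\frac34(e-2)<\log2 .\qedhere
\end{align*}
\end{proof}

Disjoint caps, apart from a few, fill a smaller fraction of any given cap.

\begin{lemma}[A local packing bound]\label{lem:local}
Fix $q\in(2^{-1/2},1)$, $b\in(0,1)$, and $\eps>0$. There is $C_0<\infty$ such that the following holds for large $N$. For every $q'\in[2^{-1/2},q]$, every $q'$-code $A$, and every $v\in\SN$, there is $A'\subset A$ with $|A'|\le C_0N$ and
\[
 \frac1N\log\mu_N\Bigl(C(v,b)\cap\bigcup_{x\in A\setminus A'}C(x,q')\Bigr)\le\frac12\log\frac{1-b^2}2+\eps .
\]
\end{lemma}

\begin{proof}
Define $\bar t\in(b,1)$ by $1-\bar t^2=(1-b^2)/2$. The cap $C(v,\bar t)$ is small enough to be discarded, so we consider the latitudes $\{R(v,\cdot)=t\}$ with $t\in[b,\bar t]$. Choose
\[
 0<\kappa_0<\kappa_1=2^{-1/2}<\dots<\kappa_j=q
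 \quad\text{with}\quad 1-\kappa_i^2\le e^\eps(1-\kappa_{i+1}^2).
\]

Put $\rho_x=R(x,v)$. At most two $x\in A$ have $|\rho_x|\ge q'$, and we place them in $A'$. For any other $x$, the trace of $C(x,q')$ on latitude $t$ is, after rescaling, the cap in $\mathbb S_{N-1}$ of overlap
\[
 \kappa_x(t)=\frac{q'-t\rho_x}{\sqrt{(1-t^2)(1-\rho_x^2)}} .
\]
It may be empty or the whole sphere. The traces are disjoint. So for each $\kappa\in(0,1)$, the centers of those with $\kappa_x(t)\le\kappa$ form a $\kappa$-code. In particular at most $N$ of them have $\kappa_x(t)\le\kappa_1$. The functions $\kappa_x$ are Lipschitz on $[b,\bar t]$, with a constant depending only on $q$ and $b$. Fix a fine grid in this interval, and add to $A'$ every $x$ for which $\kappa_x\le\kappa_1$ at some grid point. Then $|A'|\le C_0N$, and every remaining $x$ has $\kappa_x\ge\kappa_0$ on $[b,\bar t]$.

Fix $t$. By Lemma~\ref{lem:rankin}, the traces with $\kappa_x(t)\in[\kappa_i,\kappa_{i+1}]$ cover a fraction at most
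\[
 \Bigl(\frac{1-\kappa_i^2}{2-2\kappa_{i+1}^2}\Bigr)^{N/2}e^{o(N)}\le(e^\eps/2)^{N/2}e^{o(N)}
\]
of the latitude. Those with $\kappa_x(t)\ge q$ cover at most $|A|(1-q^2)^{N/2}e^{o(N)}\le2^{-N/2}e^{o(N)}$, since $A$ is a $q$-code. These bounds are uniform in $t$, and integration over $t$ proves the lemma.
\end{proof}

\begin{lemma}[From caps to overlaps]\label{lem:star}
Let $\nu$ be a probability measure on $\SN$, let $b>0$, and suppose that $\nu(C(v,b))\le\pi$ for all $v\in\SN$. If $k\ge1$ is an integer and $u>b^2+bk^{-1/2}$, then $\nu^{\otimes2}(R\ge u)\le(k\pi)^{1/k}$.
\end{lemma}

\begin{proof}
Let $\tau_1,\dots,\tau_{k+1}$ be independent samples from $\nu$, and put $S_j=\tau_1+\dots+\tau_j$. Outside an event of probability at most $k\pi$, we have $R(\tau_{j+1},S_j)\le b\|S_j\|$ for all $j\le k$. Then $\|S_{j+1}\|^2\le(\|S_j\|+b)^2+1$, so $\|S_j\|\le bj+\sqrt j$ by induction, and $R(\tau_{k+1},S_k)<ku$. On the other hand, by Jensen's inequality, the event that $R(\tau_{k+1},\tau_j)\ge u$ for all $j\le k$ has probability at least $\nu^{\otimes2}(R\ge u)^k$.
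\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Suppose that the landscape is shattered. Then $q>2^{-1/2}$ by Lemma~\ref{lem:rankin}. Put $\nu_N=G(\,\cdot\mid U_N)$. The estimates below hold with probability tending to one, and $c_1,c_2,\dots$ are positive constants.

By \eqref{eq:entropy} we can choose $b\in(0,\sqrt\theta)$ and $w$ with $\frac12\log\frac{1-b^2}2<w<\mathcal S$. Write $I=\beta^2\int_0^1\xi'\alpha$. Using $\alpha$ as a trial function gives $F(\lambda\beta)\le F(\beta)+(\lambda^2-1)I/2$ for $\lambda>1$. By H\"older's inequality, every Borel set $W$ with $\mu_N(W)\le e^{Nw}$ satisfies
\begin{align*}
 F_{N,\beta}(W)&\le\frac{\lambda-1}\lambda\,w+\frac1\lambda F_{N,\lambda\beta}(\SN)\\
 &\le F(\beta)+\frac{\lambda-1}\lambda\Bigl(w-\mathcal S+\frac{\lambda-1}2I\Bigr)+o(1).
\end{align*}
Taking $\lambda$ close to $1$, we get $G(W)\le e^{-c_1N}$ for all such $W$. Apply Lemma~\ref{lem:local} with $q'=q-\eta_N$, and use condition (3) for the bands centered in $A'$. This gives
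\[
 \sup_vG\bigl(U_N\cap C(v,b)\bigr)\le e^{-c_1N}+C_0Ne^{-c'N}.
\]
By condition (4), $\sup_v\nu_N(C(v,b))$ is exponentially small as well. Fix $\bar\theta$ with $\max\{b^2,\theta^2/2\}<\bar\theta<\theta$. Lemma~\ref{lem:star} yields
\begin{equation}\label{eq:light}
 \nu_N^{\otimes2}(R\ge\bar\theta)\le e^{-c_2N}.
\end{equation}
We show that this is incompatible with condition (4).

\emph{The case $\beta>\bs$.} Choose an odd $d\ge3$ with $\bar\theta^d<(1-\omega)\theta^d$. Let $Y$ be a pure $d$-spin Hamiltonian independent of everything else, and set
\[
 \Psi(h)=\frac1N\E_Y\log\int e^{\sqrt h\,Y}\dd\nu_N .
\]
Gaussian integration by parts gives $\Psi'(h)=\frac12(1-\E_Y\langle R^d\rangle_h)$, where $\langle\cdot\rangle_h$ averages two samples from the tilted measure. W.o.p.\ $\sup|Y|\le\Lambda_dN$. On that event, \eqref{eq:light} bounds the tilted probability of $\{R\ge\bar\theta\}$ by $e^{(4\Lambda_d\sqrt h-c_2)N}$. Hence $\Psi(h)\ge\frac h2(1-\bar\theta^d)-o(1)$ for a small fixed $h>0$. Restricting the integral to $U_N$ and using condition (4),
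\[
 \frac1N\E_Y\log\int e^{\beta X+\sqrt h\,Y}\dd\mu_N\ge F(\beta)+\frac h2(1-\bar\theta^d)-o(1).
\]
The left side converges in probability to $\cP_0(\beta^2\xi+hs^d)$. The trial function $\alpha$ bounds this limit by $F(\beta)+\frac h2(1-(1-\omega)\theta^d)$. This contradicts the choice of $d$.

\emph{The case $\beta=\bs$.} Using the point mass at $t$ as a trial measure gives
\[
 V_\beta(t)\le\tfrac12\beta^2+\tfrac12g_\beta(t).
\]
So $V_\beta<\beta^2/2$ on $[\theta^2/2,\bar\theta]$, by Lemma~\ref{lem:1RSB}. Lemmas~\ref{lem:FPlimit} and~\ref{lem:planting} show that $G^{\otimes2}(\theta^2/2\le R\le\bar\theta)$ is exponentially small. Together with condition (4) and \eqref{eq:light}, this gives
\begin{equation}\label{eq:lighter}
 \nu_N^{\otimes2}(R\ge\theta^2/2)\le e^{-c_3N}.
\end{equation}

At $t=\theta$ the trial measure is optimal. Indeed, its function \eqref{eq:f} equals $g_\beta'$ on $[\theta,1)$, where $g_\beta\le g_\beta(\theta)=0$. On $[\theta^2,\theta]$ that function is convex, with value $0$ and slope $g_\beta''(\theta)\le0$ at $\theta$, so it is nonnegative there. Thus $V_\beta(\theta)=\beta^2/2$.

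Fix $\eps<c_3/2$ positive. By Lemmas~\ref{lem:FPlimit} and~\ref{lem:planting}, $G(C(\sigma,\theta))\ge e^{-\eps N}$ for all $\sigma$ outside a set of exponentially small $G$-mass. By condition (4), that set has $\nu_N$-mass at most $1/2$. Fubini's theorem then yields a point $\tau$ with $\nu_N(C(\tau,\theta))\ge\frac12e^{-\eps N}$. The barycenter of $\nu_N$ conditioned on this cap has norm at least $\theta$. By \eqref{eq:barycenter},
\[
 \nu_N^{\otimes2}(R\ge\theta^2/2)\ge\frac{\theta^2}8e^{-2\eps N},
\]
which contradicts \eqref{eq:lighter}.
\end{proof}

\section{An explicit shattered interval}\label{sec:shattered}

Put $n=p-1$ and $u_\infty=2\sqrt{n/p}$. Parametrize the energies $u>u_\infty$ by $\lambda\in(0,1)$ through
\[
 u^2=u_\infty^2w,\qquad w=\frac{(1+\lambda)^2}{4\lambda}.
\]
The complexity computed in \cite{ABC13} is then
\[
 \Sigma(u)=\frac12\log n-\frac{n-1}{n+1}\,w-J,\qquad
 J=\frac{1-\lambda^2}{4\lambda}+\frac12\log\lambda .
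\]
Both $w$ and $J$ decrease strictly in $\lambda$, so $\Sigma$ decreases strictly in $u$. For $\rho\in(0,1)$ define
\begin{gather*}
 \Gamma(\rho,u)=\Sigma(u)+\frac12\log\frac{1-\rho^2}{1-\rho^{2n}}+u^2k(\rho),\\
 k(\rho)=\frac{\rho^{n+1}-\rho^{2n}}{1-\rho^{2n}+n\rho^{n-1}(1-\rho^2)} .
\end{gather*}
We use two results of Subag \cite[Corollary~2, Theorem~5, and Lemma~6]{Subag17}. The covariance behind $k$ is also displayed in \cite[Section~2.2]{SZ21}.
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=3em]
\item If $u>u_\infty$ and $\Sigma(u)>0$, then $N^{-1}$ times the logarithm of the number of critical points with $X/N>u$ converges to $\Sigma(u)$ in probability.
\item Let $I\subset(u_\infty,\infty)$ be an open interval, and let $r_0\in(0,1)$. Consider the pairs of distinct critical points with both values of $X/N$ in $I$ and with overlap above $r_0$. Their expected number has exponential rate at most the supremum of $\Sigma(u)+\Gamma(\rho,u)$ over $u\in I$ and $r_0<\rho<1$.
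\end{enumerate}

\begin{lemma}[Close pairs are rare]\label{lem:pairs}
The function $\Gamma$ extends continuously to $\rho=1$. If $\lambda\le3/4$, then $\Gamma(\rho,u)<0$ for $1-\frac3{2n}\le\rho\le1$.
\end{lemma}

\begin{proof}
Write $\rho=e^{-v}$. Then $\Gamma=\sA-w\sB-J$, where
\[
 \sA=-\frac12\log\Bigl(\frac1n\sum_{j=0}^{n-1}e^{-2jv}\Bigr),\qquad
 \sB=\frac{n-1}{n+1}-\frac{2n}{n+1}\,\frac{e^{-v}-e^{-nv}}{\sinh nv+n\sinh v}.
\]
Both tend to $0$ as $v\downarrow0$. The function $\sA$ is increasing and concave, with $\sA'(0)=(n-1)/2$. With $M=e^{-v}\sinh nv-ne^{-nv}\sinh v$, differentiation gives
\[
 \sA'=\frac M{2\sinh v\,\sinh nv},\qquad \sB'=\frac{2nM}{(\sinh nv+n\sinh v)^2}.
\]
Therefore
\begin{equation}\label{eq:AB}
 \sB'=\frac{\sA'}{\cosh^2\sy},\qquad \sy=\frac12\log\frac{\sinh nv}{n\sinh v}.
\end{equation}
In particular $\sB\ge0$. For $\lambda\le3/4$ we have $w\ge\frac{49}{48}$ and
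\[
 J\ge\frac7{48}-\frac12\log\frac43>0.0019>\frac1{540}.
\]
It is thus enough to prove that $\sA-\frac{49}{48}\sB\le\frac1{540}$ on the stated interval.

Let $n=2$. Then $\sy=\frac12\log\cosh v$ is increasing. By \eqref{eq:AB}, $\sA-\frac{49}{48}\sB$ first decreases and then increases, so its maximum is attained at an endpoint. At $\rho=1$ it is $0$. At $\rho=1/4$ it is
\[
 \tfrac12\log\tfrac{32}{17}-\tfrac{49}{48}\cdot\tfrac{39}{125}=0.3162\ldots-0.3185<0 .
\]

Let $n\ge3$. From $v^2\le4\sinh^2(v/2)=(1-\rho)^2/\rho$ we get
\[
 (n^2-1)v^2\le\frac{9(n^2-1)}{2n(2n-3)}\le4 .
\]
The last inequality is equivalent to $(7n-3)(n-3)\ge0$. The product formula for $\sinh$ gives $0\le\sy(v')\le(n^2-1)v'^2/12\le\frac13(v'/v)^2$ for $0<v'\le v$. Since $\sA'$ is positive and decreasing, Chebyshev's integral inequality yields
\[
 \sA-\sB=\int_0^v\tanh^2\sy(v')\,\sA'(v')\dd v'\le\frac19\int_0^v\Bigl(\frac{v'}v\Bigr)^4\sA'(v')\dd v'\le\frac{\sA}{45}.
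\]
Hence $\sA-\frac{49}{48}\sB\le\sA/540$. Finally, $\sA\le(n-1)v/2\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)}]
For $\beta>\bsh$, let $s\in(s_*,1)$ solve $\beta^2\psi(s)=1$, and put $\lambda=n(1-s)$. This parameter decreases in $\beta$, and by \eqref{eq:beta2} it equals $3/4$ at $\beta_2$. At $\beta=\bs$ we have $s=\theta$, so \eqref{eq:entropy} shows that $\beta_2<\bs$.

Fix $\beta\in[\beta_2,\bs)$. The energy with parameter $\lambda$ is $u=\beta s^{(p-2)/2}(1+\lambda)$. The point mass at $s$ is the minimizer in $Q_\beta(s)$, because its function \eqref{eq:f} is $g_\beta'$, which is nonpositive on $[s,1)$. Thus
\[
 Q_\beta(s)=\tfrac12\log(1-s)+\tfrac12\beta^2\bigl(1-s^{p-1}(1+\lambda)\bigr).
\]
The equation $\beta^2\psi(s)=1$ gives
\[
 \beta^2s^{p-1}(1+\lambda)=\beta^2s^p+s=\frac{n/\lambda+n-1-\lambda}p .
\]
Substituting, we find
\begin{equation}\label{eq:balance}
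 \Sigma(u)=-\tfrac12g_\beta(s)>0,\qquad
 \beta s^{p/2}u+Q_\beta(s)+\Sigma(u)=\tfrac12\beta^2 .
\end{equation}

Take $E=u$, $q=\sqrt s$, and $r=2s-1\ge1-\frac3{2n}$. By Lemma~\ref{lem:pairs} there is $r_0\in(0,r)$ such that $\Gamma(\cdot,u)<0$ on $[r_0,1]$. Fix a small $\eps>0$. The following statements hold with probability tending to one.

By (S1), at least $e^{N\Sigma(u)}$ critical points satisfy $|X/N-u|<\eps$. By (S2) and Markov's inequality, at most $e^{N(\Sigma(u)-c_0)}$ of them have overlap above $r_0$ with another one, for some $c_0>0$. Delete those. The bands $B(x,q,\eps)$ around the remaining points are disjoint, provided that $2(q-\eps)^2-1>r_0$. Hence at most $e^{N\Sigma(u)/2}$ of these bands have Gibbs mass at least $e^{-N\Sigma(u)/2}$. Delete their centers too. At least $\frac12e^{N\Sigma(u)}$ points are left, and they satisfy conditions (1)--(3) with $c=c'=\Sigma(u)/2$.

Apply Lemma~\ref{lem:slab} with $m=qx$ and $v=v'=x$. Each remaining band has free energy at least $\beta s^{p/2}(u-\eps)+Q_\beta(s)-\eps$. By \eqref{eq:balance}, their union has free energy at least $\beta^2/2-(\beta+2)\eps$. Letting $\eps=\eps_N=\eta_N$ tend to zero slowly gives condition (4).

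Finally, parts (a) and (c) together force $\beta_1\le\beta_2$.
\end{proof}

\section{Discussion and scope}\label{sec:discussion}

By Theorem~\ref{thm:main}, the set of shattered inverse temperatures contains $[\beta_2,\bs)$ and is contained in $[\beta_1,\bs)$. Its upper endpoint is therefore $\bs$, and is not attained. Its lower endpoint lies in $(\bsh,\sqrt{16/15}\,\bsh]$. We have not determined that endpoint, and our proof gives no numerical lower bound on $\beta_1-\bsh$.

Ben Arous and Jagannath reduce the shattering half of their conjecture to a separation hypothesis for critical points \cite[Hypothesis~1]{BJ24}. Part (a) shows that, for $T$ slightly below $\Tsh$, no family of centers is both separated enough to have disjoint bands and large enough to carry the free energy. This agrees with \eqref{eq:AB}. At the threshold energy $u_\infty$ one has $w=1$ and $J=0$, so the annealed exponent $\Gamma=\sA-\sB$ for the number of neighbors is positive at every $\rho\in(0,1)$. Close neighbors of threshold states also appear in the physics computation \cite{KentDobias24}.

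The obstruction uses the literal disjointness of the bands in Definition~\ref{def:shattering}. Two bands may intersect in a set of negligible Gibbs mass, and our argument does not apply to families in which this is allowed. The theorem is thus compatible with the prediction that the Gibbs measure splits into clusters at $\Tsh$, and with the results of \cite{AMS23,ElAlaoui24,AES25}.

\appendix

\section{A Lipschitz family of high-energy points}\label{app:path}

We prove Lemma~\ref{lem:path}. For $y\in[s_*,\bar y]$ define
\[
 a_{-1}=0,\qquad a_{j+1}=y+(1-y)a_j^{p-1}\quad(j\ge-1).
\]
The map $a\mapsto y+(1-y)a^{p-1}$ is increasing and strictly convex on $[0,1]$. It fixes $1$, with slope $(p-1)(1-y)\le1$ there. Hence $a_j$ increases strictly to $1$, and by Dini's theorem the convergence is uniform in $y$. For $j\ge0$ put
\[
 d_j=\xi'(a_j)-\xi'(a_{j-1})=\frac p{1-y}\,(a_{j+1}-a_j)>0 .
\]

Start from $m_0=\sqrt y\,\sigma$ and $E_0=\R\sigma$. Given $m_j$ and $E_j$, let $g_j$ be the projection of $\nabla X(m_j)$ onto $E_j^\perp$, and set
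\[
 w_j=\sqrt{a_{j+1}-a_j}\,\frac{g_j}{\|g_j\|},\qquad
 m_{j+1}=m_j+w_j,\qquad E_{j+1}=E_j+\R g_j .
\]
Then $m_j\in E_j$, $\|m_j\|^2=a_j$, and $R(m_j,\sigma)=\sqrt y$.

We claim that, given $g_0,\dots,g_{j-1}$, the field $Y_j(z)=X(m_j+z)-X(m_j)$ on $E_j^\perp$ is centered Gaussian with covariance
\begin{equation}\label{eq:conditional}
 N\bigl[\xi(a_j+R)-\xi(a_j)-\xi'(a_{j-1})R\bigr],\qquad R=R(z,z').
\end{equation}
For $j=0$ this is a direct computation. Assume it for $j$. The linear part of $Y_j$ is $g_j\cdot z$. So $g_j$ is conditionally a centered Gaussian vector in $E_j^\perp$ with covariance $d_j$ times the identity. The remainder $Y_j^\circ$ is conditionally independent of $g_j$, with covariance $N[\xi(a_j+R)-\xi(a_j)-\xi'(a_j)R]$. For $z\in E_{j+1}^\perp$ we have $Y_{j+1}(z)=Y_j^\circ(w_j+z)-Y_j^\circ(w_j)$, which gives \eqref{eq:conditional} for $j+1$.

It follows that, for each fixed $j$, $\|g_j\|^2$ is w.o.p.\ arbitrarily close to $d_j$. Moreover,
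\[
 X(m_{j+1})-X(m_j)=N\sqrt{a_{j+1}-a_j}\,\|g_j\|+Y_j^\circ(w_j).
\]
The last term is conditionally centered Gaussian with variance at most $N$, and $X(m_0)$ also has variance at most $N$. Hence, for fixed $k$, the ratio $X(m_k)/N$ is w.o.p.\ arbitrarily close to
\[
 \sum_{j=0}^{k-1}\sqrt{(a_{j+1}-a_j)d_j}=\sqrt{\frac p{1-y}}\,(a_k-y).
\]
Put $n(y)=m_k/\sqrt{a_k}$, so that $\|n(y)-m_k\|=1-\sqrt{a_k}$. In view of \eqref{eq:lipschitz}, the first two conclusions of the lemma hold once $k=k(p,\bar y,\eps)$ is large.

For the third conclusion, note that w.o.p.\ \eqref{eq:lipschitz} holds and $\|g_j\|^2\ge d_j/2$ for all $j<k$ and all $y\in\mathcal Y$. The quantities $a_j$, $a_{j+1}-a_j$, and $d_j$, for $0\le j\le k$, are smooth in $y$ and bounded away from zero on $[s_*,\bar y]$. Suppose that $m_j$ and the orthogonal projection onto $E_j$ are Lipschitz functions of $y\in\mathcal Y$, the latter in operator norm. By \eqref{eq:lipschitz}, so is $g_j$. By the lower bound on $\|g_j\|$, so is $g_j/\|g_j\|$. Hence so are $m_{j+1}$ and the projection onto $E_{j+1}$. By induction, $n$ is Lipschitz on $\mathcal Y$, with a constant that depends only on $p$, $\bar y$, and $k$. \qed

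\begin{thebibliography}{99}

\bibitem{AC08} D.~Achlioptas and A.~Coja-Oghlan, \emph{Algorithmic barriers from phase transitions}, Proc. 49th IEEE FOCS (2008).

\bibitem{ABC13} A.~Auffinger, G.~Ben Arous, and J.~\v Cern\'y, \emph{Random matrices and complexity of spin glasses}, Comm. Pure Appl. Math. \textbf{66} (2013).

\bibitem{AES25} A.~Auffinger, A.~El Alaoui, and M.~Sellke, \emph{On the discontinuous breaking of replica symmetry and shattering in mean-field spin glasses}, arXiv:2506.02238.

\bibitem{BJ24} G.~Ben Arous and A.~Jagannath, \emph{Shattering versus metastability in spin glasses}, Comm. Pure Appl. Math. \textbf{77} (2024); arXiv:2104.08299.

\bibitem{Blichfeldt29} H.~F. Blichfeldt, \emph{The minimum value of quadratic forms, and the closest packing of spheres}, Math. Ann. \textbf{101} (1929).

\bibitem{Bolthausen14} E.~Bolthausen, \emph{An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model}, Comm. Math. Phys. \textbf{325} (2014).

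\bibitem{Chen13} W.-K. Chen, \emph{The Aizenman--Sims--Starr scheme and Parisi formula for mixed $p$-spin spherical models}, Electron. J. Probab. \textbf{18} (2013).

\bibitem{CHS93} A.~Crisanti, H.~Horner, and H.-J. Sommers, \emph{The spherical $p$-spin interaction spin-glass model: the dynamics}, Z. Phys. B \textbf{92} (1993).

\bibitem{CS92} A.~Crisanti and H.-J. Sommers, \emph{The spherical $p$-spin interaction spin glass model: the statics}, Z. Phys. B \textbf{87} (1992).

\bibitem{ElAlaoui24} A.~El Alaoui, \emph{Near-optimal shattering in the Ising pure $p$-spin and rarity of solutions returned by stable algorithms}, arXiv:2412.03511.

\bibitem{AMS23} A.~El Alaoui, A.~Montanari, and M.~Sellke, \emph{Shattering in pure spherical spin glasses}, arXiv:2307.04659.

\bibitem{FP95} S.~Franz and G.~Parisi, \emph{Recipes for metastable states in spin glasses}, J. Phys. I France \textbf{5} (1995).

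\bibitem{HS23} B.~Huang and M.~Sellke, \emph{A constructive proof of the spherical Parisi formula}, arXiv:2311.15495.

\bibitem{KentDobias24} J.~Kent-Dobias, \emph{Arrangement of nearby minima and saddles in the mixed spherical energy landscapes}, SciPost Phys. \textbf{16} (2024).

\bibitem{Kim26} T.~Kim, \emph{Non-shattering at and above the dynamical temperature in the spherical pure $p$-spin model}, arXiv:2608.14369.

\bibitem{KT87} T.~R. Kirkpatrick and D.~Thirumalai, \emph{$p$-spin-interaction spin-glass models: connections with the structural glass problem}, Phys. Rev. B \textbf{36} (1987).

\bibitem{Rankin55} R.~A. Rankin, \emph{The closest packing of spherical caps in $n$ dimensions}, Proc. Glasgow Math. Assoc. \textbf{2} (1955).

\bibitem{Sellke24} M.~Sellke, \emph{Optimizing mean field spin glasses with external field}, Electron. J. Probab. \textbf{29} (2024).

\bibitem{Subag17} E.~Subag, \emph{The complexity of spherical $p$-spin models---a second moment approach}, Ann. Probab. \textbf{45} (2017); arXiv:1504.02251.

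\bibitem{SubagGibbs} E.~Subag, \emph{The geometry of the Gibbs measure of pure spherical spin glasses}, Invent. Math. \textbf{210} (2017).

\bibitem{Subag24} E.~Subag, \emph{Free energy landscapes in spherical spin glasses}, Duke Math. J. \textbf{173} (2024); statement numbers refer to arXiv:1804.10576.

\bibitem{SZ21} E.~Subag and O.~Zeitouni, \emph{Concentration of the complexity of spherical pure $p$-spin models at arbitrary energies}, arXiv:2109.03163.

\bibitem{Talagrand06} M.~Talagrand, \emph{Free energy of the spherical mean field model}, Probab. Theory Related Fields \textbf{134} (2006).

\end{thebibliography}

\end{document}
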